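\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\title{A Simpler Analysis of Randomized Truthful Scheduling\\
on Two Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lu and Yu gave a universally truthful $1.6737$-approximation
mechanism for scheduling on two unrelated machines. We give a short proof
of their theorem. Earlier analyses reduce the problem to a small instance
and then optimize over pairs of tasks. We instead bound both machine loads
by one expression whose expectation can be read off, and this leaves only
inequalities about a single task. For the mechanism of Lu and Yu they are
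checked in a table with five rows. For another threshold distribution they
follow by completing squares, and give the ratio $5/3$.
\end{abstract}

\section{Introduction}

Scheduling on unrelated machines has been a test problem for algorithmic
mechanism design since the work of Nisan and Ronen \cite{NR99}. Each
machine belongs to a selfish agent, who alone knows its running times. A
mechanism has to elicit these times by payments and to find a schedule of
small makespan. For two machines the best deterministic ratio is $2$, and
Nisan and Ronen obtained $1.75$ by randomization. Lu and Yu \cite{LY08a}
lowered this to $1.6737$ with their Generalized Randomly Biased Mechanism
(GBM). In this paper we give a new proof of that theorem, for the same
mechanism.

The original proof merges tasks until eight remain. It expands the expected
makespan according to which machine finishes last, and then bounds sixteen
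sums of coefficients, fourteen of them without details. The shortest route
we know in the later literature is the \emph{pair bound} of Lu and Yu
\cite{LY08b}, restated in \cite{CDZ15,KV20}. There one first proves that
the worst case is determined by two tasks, and then maximizes a piecewise
function of the two tasks. For GBM there are five kinds of task, hence
fifteen pairs. For a continuous distribution one faces a nonconvex problem
in two variables.

Our proof needs neither step. Call a task \emph{moved} if the mechanism and
a fixed optimal schedule place it differently, and scale the optimum to
$1$. A one-line computation shows that, in every outcome, both loads are at
most
\[
 1+X_1+X_2-K\,Y_1Y_2 .
\]
Here $K$ is a constant, and $X_i,Y_i$ are weighted counts of the tasks
moved away from machine $i$. Since the bound is the same for both machines,
it does not matter which one finishes last. Since $Y_1$ and $Y_2$ are
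independent, its expectation depends only on four means, and these can be
controlled one task at a time.

Most of the work that remains comes from the decimal parameters of GBM. A
reader who only wants a universally truthful mechanism with ratio below
$1.6737$ can go from Lemma~\ref{lem:product} directly to
Section~\ref{sec:quartic}.

\subsection{Related Work}

Randomly biased comparisons of the two bids, and their truthfulness, are
due to Nisan and Ronen \cite{NR99}. General threshold distributions were
studied in \cite{LY08b}. Chen, Du and Zuluaga \cite{CDZ15} showed that the
ratio $1.5963$ claimed there rests on an incorrect maximization. They
obtained $1.58606$ from the pair bound by a long case analysis of critical
points. Kuryatnikova and Vera \cite{KV20} used the same bound to compute
better mechanisms for at most four tasks. For the weaker notion of
truthfulness in expectation, a recent preprint of Li \cite{Li26} gives the
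optimal two-machine ratio, about $1.506$, with computer-assisted
certificates. We do not improve the best known ratios.

We keep two devices from \cite{NR99,LY08a}: grouping the tasks by their
optimal machine, and rounding a running time up to the next threshold. Our
product bound can be viewed as a relaxation of the pair bound in which the
interaction term factors (Remark~\ref{rem:pair}). Averaging a single-task
inequality over each optimal machine is also how the mean loads of the
inverse-square rule of Christodoulou, Koutsoupias and Kov\'acs \cite{CKK07}
are estimated; see \cite{Li26}. The probabilities in
Section~\ref{sec:quartic} are the fourth-power analogue of that rule. No
result of these papers is assumed in our proofs.

\section{Problem and Definitions}

There are two machines and $n$ tasks, and task $j$ takes time $t^i_j\ge0$
on machine $i$. The \emph{load} of a machine is the total time of its
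tasks, and the \emph{makespan} is the larger load. We write $t_{opt}$ for
the least possible makespan. A mechanism receives reported times and
chooses an allocation and payments. The utility of an agent is its payment
minus its true load.

\begin{definition}
A randomized mechanism is \emph{universally truthful} if, for every outcome
of its random choices and every report of the other agent, each agent
maximizes its utility by reporting its true times. It is a
\emph{$\rho$-approximation} if on true reports its expected makespan is
always at most $\rho\,t_{opt}$.
\end{definition}

\begin{definition}
A \emph{threshold mechanism} draws positive numbers $s_1,\dots,s_n$
independently from a fixed distribution, under which $s_j$ and $1/s_j$ have
the same law. If $t^1_j<s_jt^2_j$, machine $1$ gets task $j$ and is paid
$s_jt^2_j$ for it. Otherwise machine $2$ gets the task and is paid
$t^1_j/s_j$.
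\end{definition}

A task with a zero running time is placed at no cost by such a mechanism,
and does not affect $t_{opt}$. So when estimating ratios we assume that all
times are positive.

\section{The Mechanism and the Analysis}

\subsection{The Generalized Randomly Biased Mechanism}

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{GBM} \cite{LY08a} is the threshold mechanism with
\[
 \Pr(s_j=\alpha)=\Pr(s_j=1/\alpha)=1-r,\qquad
 \Pr(s_j=\beta)=\Pr(s_j=1/\beta)=r-\tfrac12 .
\]
\textbf{Published parameters:} $\alpha=1.4844$, $\beta=1.1854$,
$r=0.7932$.}}
\end{center}
Put
\[
 c=\frac\beta2+(1-r)\Bigl(\alpha-\frac{1+\beta}2\Bigr).
\]

\begin{theorem}[Lu and Yu]\label{thm:main}
GBM is universally truthful. With the published parameters it is a
$(1+c)$-approximation, where $1+c=1.67370356$, which is $1.6737$ to four
decimals. With $\alpha=1.48436$ and the same $\beta,r$ it is again a
$(1+c)$-approximation, and then $1+c=1.673695288<1.6737$.
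\end{theorem}

The two values of $\alpha$ agree to four decimals. We treat both because
the constant in \cite{LY08a} is rounded: for the published parameters,
$1.67370356$ cannot be lowered (Remark~\ref{rem:tight}). Truthfulness is
proved in Section~\ref{sec:truthful} and the ratio in
Section~\ref{sec:ratio}.

\subsection{Truthfulness}\label{sec:truthful}

\begin{lemma}\label{lem:truthful}
Every threshold mechanism is universally truthful.
\end{lemma}

\begin{proof}
Fix the thresholds and the report of the other agent. Each task is then
offered at a price that the agent cannot influence. A true report wins
every task whose price exceeds its running time, and no task whose price is
below its running time. No set of tasks gives a larger utility.
\end{proof}

\subsection{Estimation of the Approximation Ratio}\label{sec:ratio}

Scale the times so that $t_{opt}=1$, and let $J_i$ be the set of tasks on
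machine $i$ in a fixed optimal schedule. For $j\in J_i$ put $w_j=t^i_j$, so
that $\sum_{j\in J_i}w_j\le1$. Call $j\in J_i$ \emph{moved} if the
mechanism gives it to machine $3-i$, and let $q_j$ be the probability of
this event. Choose numbers $x_j\ge0$ such that task $j$, whenever it is
moved, takes time at most $x_jw_j$. For a constant $K>0$ define
\[
 y_j=\min\Bigl\{1,\frac{1+x_j}K\Bigr\},\qquad
 (a_i,b_i)=\sum_{j\in J_i}w_j\,(q_jx_j,\;q_jy_j).
\]
We call $(q_jx_j,q_jy_j)$ the \emph{point} of task $j$. Thus $(a_i,b_i)$ is
a convex combination of task points and the origin.

\begin{lemma}[Product bound]\label{lem:product}
The expected makespan of a threshold mechanism is at most
\[
 1+a_1+a_2-Kb_1b_2 .
\]
\end{lemma}

\begin{proof}
Let $W_i$, $X_i$ and $Y_i$ be the sums of $w_j$, $w_jx_j$ and $w_jy_j$ over
the moved tasks of $J_i$. The definition of $y_j$ gives $0\le Y_i\le1$ and
$W_i+X_i\ge KY_i\ge KY_1Y_2$. So the load of machine $i$ is at most
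\[
 1-W_i+X_{3-i}\;=\;1+X_1+X_2-(W_i+X_i)\;\le\;1+X_1+X_2-KY_1Y_2 .
\]
The right side does not depend on $i$, so it bounds the makespan. Now take
expectations. We have $\E X_i=a_i$ and $\E Y_i=b_i$, and $Y_1,Y_2$ are
independent because they depend on disjoint sets of thresholds.
\end{proof}

\begin{lemma}\label{lem:gbm}
For both parameter choices in Theorem~\ref{thm:main}, GBM is a
$(1+c)$-approximation.
\end{lemma}

\begin{proof}
Put $\theta_j=1/s_j$ for $j\in J_1$ and $\theta_j=s_j$ for $j\in J_2$. Then
$\theta_j$ has the law of $s_j$, and $j\in J_i$ is moved exactly when
$t^{3-i}_j\le\theta_jw_j$, with strict inequality if $i=2$. Take $x_j$ to
be the least of the four values of $\theta_j$ that moves $j$, so that
$q_j=\Pr(\theta_j\ge x_j)$. If no value moves $j$, then $q_j=0$ and we take
$x_j=0$. Let
\[
 K=1+\beta,\qquad g(\lambda)=(1-r)\max\{\alpha-\lambda,\,0\}.
\]
Table~\ref{tab:points} lists the five possible task points $(a,b)$, one of
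which is the origin.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & & & \multicolumn{2}{c|}{$a+g(Kb)$}\\ \cline{5-6}
$x_j$ & $q_j$ & $a$ & $b$ & $\alpha=1.4844$ & $\alpha=1.48436$\\ \hline
$0$ & $0$ & $0$ & $0$ & $<0.31$ & $<0.31$\\
$1/\alpha$ & $1$ & $1/\alpha$ & $(1+1/\alpha)/K$
   & $<0.673673$ & $<0.673692$\\
$1/\beta$ & $r$ & $r/\beta$ & $r/\beta$ & $<0.673703$ & $<0.673695$\\
$\beta$ & $1/2$ & $\beta/2$ & $1/2$ & $c=0.67370356$ & $c=0.673695288$\\
$\alpha$ & $1-r$ & $(1-r)\alpha$ & $1-r$ & $<0.53$ & $<0.53$\\ \hline
\end{tabular}
\caption{The task points of GBM.}\label{tab:points}
\end{table}

Each of the five points satisfies
\begin{equation}\label{eq:single}
 a+g(Kb)\le c,\qquad\qquad
 a-\lambda b\le g(\lambda)\quad\text{for all }\lambda\ge1 .
\end{equation}
The first inequality is shown in the table. The second holds in the first
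three rows because $a\le b$, and in the last row by the definition of $g$.
In the fourth row it follows from
$\frac12(\beta-\lambda)\le(1-r)(\alpha-\lambda)$, which is true at
$\lambda=1$ (as $0.0927<0.1<g(1)$) and whose left side decreases faster.

Since $g$ is convex, \eqref{eq:single} is preserved under convex
combinations. So it holds for $(a_1,b_1)$ and $(a_2,b_2)$. Say
$b_1\ge b_2$. If $Kb_1\ge1$, we use \eqref{eq:single} with $\lambda=Kb_1$
and get
\[
 a_1+a_2-Kb_1b_2\le a_1+g(Kb_1)\le c .
\]
If $Kb_1<1$, we use it with $\lambda=1$ and get
\[
 a_1+a_2-Kb_1b_2\le 2g(1)+b_1+b_2-Kb_1b_2
 =2g(1)+\frac{1-(1-Kb_1)(1-Kb_2)}{K}.
\]
This is at most $2g(1)+1/K<0.21+0.46<c$. In both cases
Lemma~\ref{lem:product} gives the claim.
\end{proof}

Lemmas~\ref{lem:truthful} and~\ref{lem:gbm} prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:tight}
The ratio $1+c$ is exact. Take two tasks with times $(t^1_j,t^2_j)$ equal
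to $(1,\beta)$ and $(z,1)$, where $\beta<z<\alpha$. Then $t_{opt}=1$, and
the tasks are moved with probabilities $\frac12$ and $1-r$. The expected
makespan is $\frac r2(2+\beta)+\frac{1-r}2(1+2z)$, which tends to $1+c$ as
$z\to\alpha$. The expression $1+c$ is also one of the bounds listed in
\cite{LY08a}.
\end{remark}

\begin{remark}\label{rem:pair}
In our notation, the pair bound of \cite{LY08b}, as stated in \cite{CDZ15},
is the maximum of $1+q_jx_j+q_kx_k-q_jq_k(1+\min\{x_j,x_k\})$ over pairs of
tasks. Lemma~\ref{lem:product} has the product $Ky_jy_k$, which is no
larger, in place of $1+\min\{x_j,x_k\}$. A product can be summed over $J_1$
and $J_2$ separately, which is why no pairs appear in our proof. By
Remark~\ref{rem:tight}, nothing is lost for GBM.
\end{remark}

\subsection{A Mechanism with Ratio $5/3$}\label{sec:quartic}

With a smooth threshold distribution, the rounding and the table are not
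needed either.

\begin{theorem}\label{thm:quartic}
The threshold mechanism with $\Pr(s_j\ge x)=1/(1+x^4)$ for $x>0$ is a
universally truthful $5/3$-approximation.
\end{theorem}

\begin{proof}
The distribution is continuous and invariant under $s\mapsto1/s$, and
Lemma~\ref{lem:truthful} gives truthfulness. Take $K=2$ and
$x_j=t^{3-i}_j/t^i_j$ for $j\in J_i$, so that $q_j=1/(1+x_j^4)$. Every task
point satisfies
\[
 a\le\tfrac7{12},\qquad a-b\le\tfrac1{12}.
\]
The first inequality holds because
$1+x^4\ge x^2+\frac34\ge\sqrt3\,x\ge\frac{12}7x$. For the second, if
$x\le1$ then $y=(1+x)/2\ge x$ and so $a\le b$. If $x>1$ then
$a-b=(x-1)/(1+x^4)$, and
\[
 1+x^4-12(x-1)=(x^2-2)^2+(2x-3)^2\ge0 .
\]
Both inequalities hold at the origin, so they pass to $(a_1,b_1)$ and
$(a_2,b_2)$. Say $b_1\ge b_2$. If $b_1\ge\frac12$, then
$a_1+a_2-2b_1b_2\le a_1+(a_2-b_2)\le\frac23$. Otherwise
\[
 a_1+a_2-2b_1b_2\le\tfrac16+b_1+b_2-2b_1b_2
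 =\tfrac23-\tfrac12(1-2b_1)(1-2b_2)\le\tfrac23 .
\]
Lemma~\ref{lem:product} completes the proof.
\end{proof}

\section{Conclusions and Open Problems}

One inequality, valid in every outcome, reduces the theorem of Lu and Yu to
conditions on a single task. We do not know how close such conditions can
come to the ratio $1.58606$ of \cite{CDZ15}, for which a short proof would
be welcome. Independent, identically distributed thresholds cannot do
better than $1.5852$ \cite{CDZ15}. Our argument uses independence only to
evaluate $\E[Y_1Y_2]$, so it is natural to ask whether it can also help to
analyze correlated thresholds.

\end{document}
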